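# Chaos Synchronization using Finite-Dimensional Observers: Exact Existence Conditions and Dimension Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines when a Lipschitz master system can be synchronized, exponentially and robustly to noise, by a slave made of finitely many ordinary differential equations. I first prove that exponential detectability, which is known to be necessary, is also sufficient. The slave is explicit, stores no signal and solves no optimal control problem. Next, I show that the exponential size of this slave is unavoidable in general. I also construct a master which is observable for every input and incrementally input/output-to-state stable, but has no finite-dimensional observer. Finally, I give the exact admissible Lipschitz constants for Thau's class of systems, and an exact condition for robust synchronization under an unknown additive message.

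## 1. Introduction

This paper is about the existence of analog receivers for chaotic cryptosystems.

Such a receiver must reproduce the state of the emitter from a transmitted signal, which is an observer problem [Nijmeijer & Mareels, 1997]. The survey [Belhadjoudja, 2021] presents the observers used for this purpose. It proves no new theorem. Its main content is a list of convergence conditions, each attached to one form of master and one form of slave. My aim is to replace such conditions by an exact one.

Earlier results fall into two groups. The first group gives differential equations under sufficient conditions. It contains the observers of Thau [1973], Raghavan & Hedrick [1994] and Rajamani [1998], and their refinements by matrix inequalities [Zemouche & Boutayeb, 2013]. It also contains the Kazantzis–Kravaris/Luenberger observers, which cover distinguishable autonomous systems [Andrieu & Praly, 2006]. With inputs, their change of coordinates depends in general on the past of the input [Bernard & Andrieu, 2019].

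The second group starts from a necessary condition, incremental input/output-to-state stability (i-IOSS) [Sontag & Wang, 1997; Allan et al., 2021; Schiller & Müller, 2023a]. Versions of this condition suffice for estimators based on optimization [Knüfer & Müller, 2023]. The closest result to mine is that of Schiller & Müller [2023b]: exponential detectability gives a robust moving horizon estimator in continuous time. That estimator stores segments of the input and output signals and repeatedly solves an optimal control problem, so it is not a finite-dimensional dynamical system.

Krichman et al. [2001] named useful necessary and sufficient conditions for the existence of observers as an open question. To my knowledge, it has remained unknown whether detectability gives a finite-dimensional observer. For Lipschitz systems I obtain the following answers.

- With exponential detectability it does, with an arbitrarily small loss of rate (Theorem 1).
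- The dimension may have to be exponential in $nL$, where $n$ is the order of the master and $L$ its Lipschitz constant. A full-order observer need not exist (Theorem 2).
- With i-IOSS alone it does not (Theorem 3).

Theorems 4 and 5 apply the first answer to two classes of systems from the survey.

## 2. Chaotic cryptography

### 2.1. The master system

I write $|\cdot|$ for the maximum norm, $a_+=\max(a,0)$, and $\Delta$ for the difference of a quantity along two solutions. The master is

$$\dot x=f(x,u)+w,\qquad y=h(x,u)+v,\qquad x\in\mathbf R^n, \tag{1}$$

where $u$ is a known input and $w,v$ are unknown noises. All signals are measurable and locally bounded. The admissible inputs form any class that contains $u(\cdot+t)$, $t\ge0$, whenever it contains $u$. The functions $f,h$ are continuous and $L$-Lipschitz in $x$, uniformly in $u$, with $L\geq1$.

A solution with $w=v=0$ is called *nominal*. The master stays in a nonempty closed set $X$, which is forward invariant for nominal solutions. The case $X=\mathbf R^n$ is allowed.

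Polynomial circuits with bounded inputs are included. One takes for $X$ a compact attractor or trapping region, and composes $f,h$ with the projection on a cube containing $X$.

### 2.2. The concept of robust synchronization

An *estimator* is any rule that computes $\hat x(t)$ from a guess $\hat x_0$ and the past of $u$ and $y$.

**Definition 1:** *Robust synchronization.* An estimator synchronizes robustly with rate $\lambda>0$ if, for some $K$ and all guesses, inputs and master trajectories,

$$|\hat x(t)-x(t)|\le Ke^{-\lambda t}|\hat x_0-x(0)|+K\int_0^te^{-\lambda(t-s)}(|w|+|v|)\,ds. \tag{2}$$

In chaotic masking with a separate synchronization channel, a Lipschitz function of $x$ is added to the plaintext. Subtracting the same function of $\hat x$ recovers the plaintext up to a multiple of the bound (2). Chaotic modulation is treated in Section 3.6.

## 3. Nonlinear observers

### 3.1. The detectability problem

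The next notion is exponential i-IOSS, required only of nominal solutions.

**Definition 2:** *Exponential detectability.* The master is detectable with rate $\lambda>0$ if, for some $K$, any two nominal solutions in $X$ with the same input satisfy

$$|\Delta x(t)|\le Ke^{-\lambda t}|\Delta x(0)|+K\int_0^te^{-\lambda(t-s)}|\Delta y|\,ds. \tag{3}$$

It is enough to check one window. Suppose that for some $T,\kappa>0$ and $0\le\theta<1$, all such pairs satisfy

$$|\Delta x(T)|\le\theta|\Delta x(0)|+\kappa\int_0^T|\Delta y|\,ds. \tag{4}$$

Iterating (4), with Gronwall's inequality on the last incomplete window, gives (3) whenever $\theta\le e^{-\lambda T}$.

The slave will run copies of the master that may lie outside $X$. I measure their mismatch by

$$J(z,u,y)=|h(z,u)-y|+\operatorname{dist}(z,X).$$

**Lemma 1:** *Assume (3), let $T\ge1$, and put $\theta=Ke^{L+\lambda}e^{-\lambda T}$. There is $\kappa>0$ such that every nominal solution $x$ in $X$ and every nominal solution $z$ in $\mathbf R^n$ with the same input satisfy*

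$$|z(T)-x(T)|\le\theta|z(0)-x(0)|+\kappa\int_0^TJ(z,u,h(x,u))\,ds. \tag{5}$$

**Proof.** Let $Y$ be the integral. At some $t_0\in[0,1]$ we have $\operatorname{dist}(z(t_0),X)\le Y$. Start a nominal solution $\tilde x$ at time $t_0$ from a nearest point of $X$. Then $|z-\tilde x|\le e^{LT}Y$ on $[t_0,T]$, and

$$|\tilde x(t_0)-x(t_0)|\le e^L|z(0)-x(0)|+Y,\qquad \int_{t_0}^T|h(\tilde x,u)-h(x,u)|\,ds\le(1+LTe^{LT})Y.$$

Applying (3) to $\tilde x,x$ from time $t_0$ gives (5) with $\kappa=e^{LT}+K(2+LTe^{LT})$. ∎

### 3.2. The bank observer

Suppose that (5) holds with $0<\theta<1/6$. The design has three steps.

1. Set $\Lambda=\lceil4\kappa e^{LT}/\theta\rceil$.
2. Divide $[-1,1]^n$ into $\Lambda^n$ equal cubes, with centers $p_i$.
3. Choose $\delta\in(0,1)$ and two nonnegative Lipschitz pulses $\sigma_1,\sigma_2$ of period $\Pi=T+2\delta$. Within one period, they are supported in $[0,\delta]$ and $[T+\delta,\Pi]$ respectively, and each has area $\ln(1/\delta)$.

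The observer is

$$\begin{aligned}
\dot z_i&=f(z_i,u)+\sigma_1(\tau)\,(\hat x+|r|p_i-z_i),\\
\dot R_i&=\kappa J(z_i,u,y)+\sigma_1(\tau)\,(2\theta|r|-R_i),\\
\dot{\hat x}&=f(\hat x,u)+\sigma_2(\tau)\,\big(\min_i(z_i+R_i\mathbf 1)-\hat x\big),\\
\dot r&=\sigma_2(\tau)\,\big(2\min_iR_i-r\big),\qquad\dot\tau=1,
\end{aligned} \tag{6}$$

where $\mathbf 1=(1,\dots,1)^T$ and the minimum of vectors is taken componentwise. Its dimension is $(n+1)(\Lambda^n+1)+1$. Its right side is globally Lipschitz in $(z_i,R_i,\hat x,r,y)$, uniformly in $(\tau,u)$.

The first pulse spreads the copies $z_i$ over a cube of radius $r$ around $\hat x$. Each copy then runs freely and accumulates an error bar $R_i$. The second pulse forms a new center and radius.

Several ingredients are borrowed. Zooming grids come from quantized control and estimation [Brockett & Liberzon, 2000; Liberzon & Mitra, 2018]. Banks with resampling appear in supervisory observers [Chong et al., 2015], where a convergent observer for the true parameter is assumed. The minimum formula is modeled on [McShane, 1934], and alternating clock phases on [Branicky, 1995].

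Put $E=\max_i\{|\hat x-x|,|r|,|z_i-x|,|R_i|\}$.

**Theorem 1:**

*(i) If some estimator synchronizes robustly with rate $\lambda$, the master is detectable with rate $\lambda$.*

*(ii) If the master is detectable with rate $\lambda$ and $0<\mu<\lambda$, the parameters of (6) can be chosen so that, for some $K'$ and every initial state of (6),*

$$E(t)\le K'e^{-\mu t}E(0)+K'\int_0^te^{-\mu(t-s)}(|w|+|v|)\,ds. \tag{7}$$

*Any $T,\theta,\kappa$ satisfying (5) and $0<6\theta\le e^{-\mu(T+2)}$ will do, with $\delta$ small enough.*

Starting from $z_i=\hat x=\hat x_0$ and $r=R_i=0$ gives (2) with rate $\mu$. So whenever any estimator synchronizes robustly, a finite-dimensional one does. Part (i) is the known argument of Sontag & Wang [1997] and Schiller & Müller [2023a]. The contribution is part (ii).

**Proof.** (i) Take nominal solutions $x,\tilde x$ in $X$. Give the estimator the guess $\tilde x(0)$ and the signal $h(\tilde x,u)$. By (2), it returns $\tilde x$. The same signal is produced by $x$ with noise $v=h(\tilde x,u)-h(x,u)$. A second use of (2) gives (3).

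(ii) Lemma 1 provides the parameters when $T$ is large. Put $e=\hat x-x$, $e_i=z_i-x$, $\beta=(e,r)$ and $\zeta=(e_i,R_i)_i$. Along a nominal master,

$$\dot\zeta=A_1(t,\zeta)+\sigma_1\,(Q(\beta)-\zeta),\qquad \dot\beta=A_2(t,\beta)+\sigma_2\,(P(\zeta)-\beta),$$

where

$$Q(\beta)=(e+|r|p_i,\ 2\theta|r|)_i,\qquad P(\zeta)=\big(\min_i(e_i+R_i\mathbf 1),\ 2\min_iR_i\big).$$

The maps $P,Q$ are 2-Lipschitz and vanish at zero. The maps $A_1(t,\cdot),A_2(t,\cdot)$ also vanish at zero, because $x\in X$. Their Lipschitz constants depend only on $L,\kappa$. Define

$$g=(|e|-|r|)_+,\qquad V(\beta)=|r|+\Lambda g.$$

The function $V$ is Lipschitz, and $|\beta|\le V(\beta)\le\Lambda|\beta|$.

*Step 1: an ideal cycle.* Start from $\zeta(0)=Q(\beta)$, solve $\dot\zeta=A_1$ for a time $T$, and set $\beta^+=(e^+,r^+)=P(\zeta(T))$.

Since $|e_i(0)|\le g+2|r|$ and $R_i(0)=2\theta|r|$, inequality (5) gives

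$$|e_i(T)|\le\theta g+R_i(T)\quad\text{for all }i.$$

Hence every component of $e^+$ is at least $-\theta g$. Using the index that minimizes $R_i(T)$, every component is also at most $\theta g+r^+$. As $r^+\ge0$, we get $g^+\le\theta g$.

The distance from $x$ to the cube of center $\hat x$ and radius $|r|$ is $g$. So some index has $|e_i(0)|\le g+|r|/\Lambda$. Along this copy $J\le2Le^{Lt}|e_i(0)|$, and therefore

$$r^+\le4\theta|r|+4\kappa e^{LT}(g+|r|/\Lambda)\le5\theta|r|+\theta\Lambda g.$$

The two bounds give

$$V(\beta^+)\le5\theta|r|+2\theta\Lambda g\le5\theta V(\beta). \tag{8}$$

*Step 2: the true cycle without noise.* Consider a period that starts at $t=\tau=0$. The constants in this step depend only on $L,T,\theta,\kappa$.

On $[0,\delta]$ we have $\beta(t)=\beta(0)+O(\delta E(0))$. With $S(t)=\int_0^t\sigma_1$, variation of constants gives

$$\zeta(t)=e^{-S(t)}\zeta(0)+\int_0^te^{S(s)-S(t)}\big(\sigma_1Q(\beta)+A_1(s,\zeta)\big)\,ds.$$

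The total weight of $Q(\beta)$ is $1-e^{-S(t)}\le1$. Gronwall's inequality thus gives $\zeta(t)=O(E(0))$, uniformly in $\delta$. Since $e^{-S(\delta)}=\delta$, the same formula gives

$$\zeta(\delta)=Q(\beta(0))+O(\delta E(0)).$$

On $[\delta,T+\delta]$ both pulses vanish. So $\zeta$ stays within $O(\delta E(0))$ of the ideal solution started from $Q(\beta(0))$ at time $\delta$, and $\beta=O(E(0))$. On the last interval, the argument for the first pulse applies with $\beta$ and $\zeta$ exchanged. For some $K_1\geq1$ we obtain

$$\beta(\Pi)=\beta^++O(\delta E(0)),\qquad|\zeta(\Pi)|\le K_1|\beta(0)|+O(\delta E(0)).$$

The function $W=V(\beta)+\theta|\zeta|/(2K_1)$ lies between two positive multiples of $E$. By (8), for small $\delta$,

$$W(\Pi)\le\big(5\theta+\theta/2+O(\delta)\big)W(0)\le6\theta W(0).$$

*Step 3: noise.* Fix this $\delta$. On a period starting at $t_k$, compare the master and slave with the noise-free pair that has the same state at $t_k$. The joint system is globally Lipschitz. Its two solutions therefore differ by at most a constant times the integral of $|w|+|v|$. Since $6\theta\le e^{-\mu\Pi}$,

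$$W(t_k+\Pi)\le e^{-\mu\Pi}W(t_k)+K_2\int_{t_k}^{t_k+\Pi}(|w|+|v|)\,ds.$$

Iterate this inequality, and use Gronwall's inequality on the incomplete first and last periods. This gives (7). ∎

The drawback of (6) is its size. I now show that the size cannot be avoided in general.

### 3.3. The dimension of an observer

For lower bounds I use a weak notion, which asks for no rate and no robustness. From now on $X=\mathbf R^n$.

**Definition 3:** *Observer of dimension $d$.* This is a system

$$\dot\xi=F(t,\xi,u,y),\qquad\hat x=H(t,\xi,y),\qquad\xi(0)=\xi_0\in\mathbf R^d,$$

where $F$ is continuous and locally Lipschitz in $\xi$, and $H$ is arbitrary. Along every nominal master with a bounded piecewise constant input, $\xi$ must exist for all $t\ge0$ and $\hat x-x$ must tend to zero.

**Theorem 2:** *Let $\nu\ge1$ and $M\ge2$ be integers, $n=2\nu+1$ and $L=10\ln(4M)$. There is an $L$-Lipschitz master $\Sigma_M$ of order $n$, with one scalar input, that satisfies (4) for all inputs with $T=7$, $\theta=0$, $\kappa=e^{10L}$. The smallest dimension $d$ of an observer for it satisfies*

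$$\big(e^{L/10}/4\big)^{(n-1)/2}-1=M^\nu-1\ \le\ d\ \le\ e^{18nL}.$$

In particular, no bound in terms of $n$ alone exists, even for $n=3$.

Let $I=[-1,1]^\nu$. The proof uses a variant of Lebesgue's covering theorem, obtained with staggered cubes as in [Ostrand, 1965].

**Lemma 2:** *If $\Phi:I^{d+1}\to\mathbf R^d$ is continuous, there are an index $j$ and a point $\xi$ such that $\{\omega_j:\Phi(\omega)=\xi\}=I$.*

**Proof.** Suppose not. For every $\xi$ and $j$, some compact set $\Phi(\{\omega_j=a\})$ misses $\xi$, and hence misses a neighborhood of $\xi$. Take a Lebesgue number on the compact image of $\Phi$. We get $\epsilon>0$ such that every set $S$ of diameter at most $\epsilon$ is missed by $\Phi(\{\omega_j=a(S,j)\})$, for each $j$ and some $a(S,j)\in I$.

Put $\eta=1/(2d+2)$. For $j=1,\dots,d+1$, consider the family of disjoint cubes

$$\epsilon\Big(k+\frac j{d+1}\mathbf 1+[\eta,1-\eta]^d\Big),\qquad k\in\mathbf Z^d.$$

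Each coordinate of a point excludes it from at most one family. So the $d+1$ families cover $\mathbf R^d$.

By Tietze's theorem, there is a continuous $a_j:\mathbf R^d\to I$ equal to $a(S,j)$ on every cube $S$ of family $j$. By Brouwer's theorem, some $\omega$ satisfies $\omega_j=a_j(\Phi(\omega))$ for all $j$. But $\Phi(\omega)$ lies in a cube $S$ of some family $j$. Then $\omega_j=a(S,j)$, a contradiction. ∎

**Proof of Theorem 2.**

*Step 1: the master.* Put $N=M^\nu$, $\rho=1/(4M)$ and $\Gamma=\ln(4M)$. Divide $I$ into $N$ equal cells with centers $c_j$, and let

$$\varphi_j(a)=\min\{1,(2-2M|a-c_j|)_+\},\qquad G_\omega(a)=\rho\sum_j\varphi_j(a)\,\omega_j\quad(\omega\in I^N).$$

Each $\varphi_j$ is $2M$-Lipschitz and vanishes outside the interior of its cell. Thus $G_\omega$ is $\frac12$-Lipschitz.

Let $c(j)=c_j$ for $j=1,\dots,N$, and let $\Omega(1),\dots,\Omega(2^{\nu N})$ be the vertices of $I^N$. Extend $c$ and $\Omega$ to $\mathbf R$ by linear interpolation, constant beyond the ends. Let $\chi_1,\chi_2,\chi_3$ be the 3-periodic symmetric tents of area one on $[0,1]$, $[1,2]$, $[2,3]$. I call these the *write*, *read* and *stretch* phases. Let $\operatorname{sat}$ clip each coordinate to $[-1,1]$.

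The master, with state $(a,b,s)\in\mathbf R^\nu\times\mathbf R^\nu\times\mathbf R$, is

$$\begin{aligned}
\dot a&=\chi_3(s)\,\Gamma\,\big(\operatorname{sat}a-c(u)/(1-\rho)\big),\\
\dot b&=\chi_1(s)\big(\operatorname{sat}a-G_{\Omega(u)}(a)\big)-\chi_3(s)\,c(u),\qquad\dot s=1,\\
y&=\big(s,\ a-\operatorname{sat}a,\ b-\operatorname{sat}b,\ \chi_2(s)\operatorname{sat}b\big).
\end{aligned} \tag{9}$$

The tents have height 2 and slope 4, and $|c(u)|\le1-1/M$. The Lipschitz constants of $\dot a$, $\dot b$ and $y$ are therefore at most $10\Gamma$, $12$ and $6$. All are at most $L$.

*Step 2: the upper bound.* Take two solutions with the same input and let $Y=\int_0^7|\Delta y|$. Suppose first that their clocks agree. The window contains four consecutive phases: read, stretch, write, read.

In a read phase, $\Delta b$ is constant and bounded by twice the integral of $|\Delta y|$ over that phase. The stretch phase leaves $\Delta b$ unchanged. In the write phase, $\Delta a$ is constant, and $\Delta b$ changes by $\Delta(\operatorname{sat}a-G_\omega(a))$, where $\omega=\int\chi_1\Omega(u)\in I^N$. Also $|\Delta(a-\operatorname{sat}a)|$ is at most the integral of $|\Delta y|$ over the write phase. Adding these bounds,

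$$\tfrac12|\Delta a|\le|\Delta(a-G_\omega(a))|\le2Y.$$

So $|\Delta x|\le4Y$ at the end of the second read phase, and $|\Delta x(7)|\le4e^{3L}Y$.

If the clocks differ, then $|\Delta s|\le Y/7$. Give the second solution the initial clock of the first. This changes its final state, and its output in integral norm, by at most $e^{7L}Y/7$. Hence

$$|\Delta x(7)|\le4e^{3L}(1+e^{7L}/7)Y+e^{7L}Y/7\le e^{10L}Y.$$

Thus (5) holds with $\theta=1/12$. Theorem 1 gives an observer with $\Lambda=\lceil48e^{17L}\rceil$, whose dimension is at most $e^{18nL}$.

*Step 3: one round of the master.* Every $\omega\in I^N$ is a convex combination $\sum_l\pi_l(\omega)\Omega(l)$ with continuous weights. Indeed, one can take for $\pi_l$ the product of $(1+\omega^{(i)}\Omega^{(i)}(l))/2$ over all scalar coordinates $i$.

During a write phase, let the input take the values $l=1,2,\dots$ in turn, on intervals where $\chi_1$ has area $\pi_l(\omega)$. The switching times are continuous in $\omega$. During the next two phases let $u=j$.

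Start this round at time $3k$ from $(c_j+\rho\omega_j,\,0,\,3k)$.

- In the write phase $\varphi_j(a)=1$, so $b$ moves from $0$ to $a-\rho\omega_j=c_j$. It stays in $I$, since $|a-\rho\Omega_j(u)|\le1$. The output is $(t,0,0,0)$.
- In the read phase the output is $(t,0,0,\chi_2c_j)$.
- In the stretch phase $b$ returns to $0$ and, since $e^\Gamma=1/\rho$, $a$ moves to $\omega_j$. Both follow segments in $I$, so the output is $(t,0,0,0)$.

Apart from $j$, the observer thus learns about $\omega$ only through the input of the write phase.

*Step 4: the lower bound.* Suppose an observer has $d\le N-2$. I construct states $\xi_k$ such that, for every $a\in I$, some trajectory reaches $(a,0,3k)$ at time $3k$ with the observer at $\xi_k$. This holds for $\xi_0$.

Given $\xi_k$, let $\hat a_k$ be the estimate of $a$ at time $3k$. It is determined by $\xi_k$, because $y(3k)=(3k,0,0,0)$. At most one center has $|c_j-\hat a_k|<1/M$. Choose $d+1$ of the other cells, and set $\omega_j=0$ for all cells not chosen.

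Let $\Phi(\omega)$ be the observer state after the write phase of Step 3. It exists by the induction hypothesis, and it is continuous by continuous dependence on the switching times. Lemma 2 gives a chosen index $j_k$ and a fiber of $\Phi$ on which $\omega_{j_k}$ takes every value in $I$.

Run the round with $j=j_k$ and $\omega$ in this fiber. The observer state after the write phase, and the input and output in the rest of the round, do not depend on $\omega$. So the observer ends at a single state $\xi_{k+1}$, while the final value $a=\omega_{j_k}$ is arbitrary in $I$. This completes the induction.

Now put $a_k=\sum_{i\ge0}\rho^ic_{j_{k+i}}$. Then $a_k\in I$ and $a_k=c_{j_k}+\rho a_{k+1}$. In round $k$, choose $\omega$ in the fiber with $\omega_{j_k}=a_{k+1}$. This defines one trajectory, with a bounded piecewise constant input, on which $a(3k)=a_k$ and $\xi(3k)=\xi_k$. For all $k$,

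$$|\hat a_k-a_k|\ge1/M-\rho=3/(4M).$$

The observer does not converge. Hence $d\ge N-1$. ∎

### 3.4. A detectable master with no observer

The exponential hypothesis of Theorem 1 cannot be replaced by i-IOSS, even if one only asks for convergence without noise.

**Theorem 3:** *There is a globally Lipschitz master of order four, with a scalar input, such that:*

*(i) for every input, the output determines the initial state;*

*(ii) it is i-IOSS: for some continuous increasing $\psi$ with $\psi(0)=0$, any two nominal solutions satisfy*

$$|\Delta x(t)|\le\sqrt{\frac{29\,\psi(|\Delta x(0)|)}{1+t}}+\psi(B),\qquad B=\sup_{[0,t]}|\Delta u|+\sup_{[0,t]}|\Delta y|;$$

*(iii) it has no observer of any finite dimension.*

**Proof.** Take $\nu=1$ and write (9) as $\dot z=F_M(z,s,u)$, $\dot s=1$, with $z=(a,b)$. The function $F_M$ is bounded and Lipschitz in all its arguments, and depends on $z$ only through $\operatorname{sat}z$.

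For $\alpha\in[\frac1{M+1},\frac1M]$ with $M\ge2$, let $\epsilon(\alpha)$ be $\epsilon_M$ times the distance from $\alpha$ to the ends of this interval. Put $\epsilon(\alpha)=0$ elsewhere. With $\operatorname{sat}_\epsilon$ the clipping to $[-\epsilon,\epsilon]$, consider

$$\dot z=\epsilon^2F_M(z/\epsilon,s,u),\quad\dot s=\epsilon,\quad\dot\alpha=0,\qquad y=\big(\alpha,\ s,\ z-\operatorname{sat}_\epsilon z,\ \chi_2(s)\operatorname{sat}_\epsilon b\big),$$

where $\epsilon=\epsilon(\alpha)$, and $\dot z=0$ when $\epsilon=0$.

For fixed $M$ and $0<\epsilon\le\epsilon_M\le1$, the function $\epsilon^2F_M(z/\epsilon,s,u)$ has Lipschitz constant $O(\epsilon_M)$ in $(z,s,u,\epsilon)$. Choose $\epsilon_M$ so that this constant is at most 1. The vector field vanishes at the ends of each interval, so it is globally Lipschitz. So is the output.

If $\epsilon(\alpha)=0$, the output contains the state. Otherwise the system is $\Sigma_M$, with $z$ scaled by $\epsilon$ and time slowed by the factor $\epsilon$. Since $\alpha$ is measured, this proves (i). An observer of dimension $d$ would give one for every $\Sigma_M$, so $d\ge M-1$ for all $M$. This proves (iii).

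For (ii), put $T_0=0$ and $T_j=14\cdot2^j$ for $j\geq1$. I claim that there are constants $K_j$ with

$$|\Delta x(t)|\le2^{-j}+K_jB\qquad(t\ge T_j). \tag{10}$$

Let $\alpha_1,\alpha_2$ be the parameters of the two solutions. The form of the output gives

$$|\Delta x|\le|\Delta y|+\epsilon(\alpha_1)+\epsilon(\alpha_2)\le2B+2\epsilon(\alpha_1).$$

This proves (10) if $2\epsilon(\alpha_1)\le2^{-j}$, which always holds for $j=0$.

Otherwise $\alpha_1$ lies in one of finitely many intervals, and $7/\epsilon(\alpha_1)\le T_j$. On the window of length $7/\epsilon(\alpha_1)$ ending at $t$, introduce a third solution. It has the parameter and input of the first solution, and starts from the $(z,s)$ of the second. By Gronwall's inequality it stays within $O(B)$ of the second, so its output is within $O(B)$ of that of the first. By Theorem 2, rescaled, its final state is within $O(B)$ of that of the first. The constants depend only on $j$, which proves (10).

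Enlarge the $K_j$ so that they increase and, by Gronwall's inequality, $|\Delta x(t)|\le K_j(|\Delta x(0)|+B)$ for $t\le T_j$. The function $\psi(B)=\inf_j(2^{-j}+K_jB)$ is continuous, increasing and concave, with $\psi(0)=0$. Hence it is subadditive, and for all $t$

$$|\Delta x(t)|\le\psi(|\Delta x(0)|)+\psi(B).$$

If $T_k\le t<T_{k+1}$, then (10) for $j\le k$ also gives

$$|\Delta x(t)|\le2^{-k}+\psi(B)\le\frac{29}{1+t}+\psi(B).$$

The smaller of two nonnegative numbers is at most their geometric mean, so (ii) follows. ∎

### 3.5. Comparison with the classical observers

Consider Thau's class, with $\|\cdot\|$ the Euclidean norm and $\gamma>0$:

$$\dot x=Ax+\phi(x,u)+w,\quad y=Cx+v,\qquad\|\phi(x,u)-\phi(\tilde x,u)\|\le\gamma\|x-\tilde x\|. \tag{11}$$

Known forcing terms are included in $u$. The conditions of Thau and Raghavan recalled in the survey are sufficient conditions on $(A,C,\gamma)$. The exact condition is the following.

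**Theorem 4:** *Every master (11) with given $A,C,\gamma$ can be synchronized robustly if and only if every locally absolutely continuous solution on $[0,\infty)$ of*

$$\|\dot e-Ae\|\le\gamma\|e\|,\qquad Ce\equiv0 \tag{12}$$

*tends to zero. In that case the observer (6) synchronizes it.*

**Proof.** For necessity, take $\phi(x,u)=ux$, where $u$ ranges over matrices of norm at most $\gamma$. A nonzero solution $e$ of (12) never vanishes, and it is a nominal solution for $u=(\dot e-Ae)e^T/\|e\|^2$. It has the same output as the zero solution, so (3) forces $e\to0$.

For sufficiency, note that the solutions of the inequality in (12) with $|e(0)|=1$ form a compact set for locally uniform convergence. This follows from the Arzelà–Ascoli theorem and the integral form of the inequality.

There is $T_0$ such that every solution of (12) on $[0,T_0]$ has $|e(t)|\le|e(0)|/2$ at some time. Otherwise a limit of normalized counterexamples would solve (12) on $[0,\infty)$ with $|e|\ge1/2$. Iterating, with Gronwall's inequality on the last piece, gives $T$ such that $|e(T)|\le|e(0)|/4$ for all solutions of (12) on $[0,T]$.

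Now drop the constraint $Ce\equiv0$. If $|e(T)|\le\frac12|e(0)|+\kappa\int_0^T|Ce|$ failed for every $\kappa$, a limit of normalized counterexamples would solve (12) on $[0,T]$ with $|e(T)|\ge1/2$. This is impossible. Differences of nominal solutions of (11) satisfy the inequality in (12), so (4) holds and Theorem 1 applies. ∎

The improvement over the classical conditions can be arbitrarily large. For $k\ge1$, take

$$A=\begin{bmatrix}0&1&0\\0&0&2\\0&-2k^2&0\end{bmatrix},\qquad C=\begin{bmatrix}1&0&0\end{bmatrix}.$$

• *The exact condition is $\gamma<1$.* Let $\gamma<1$, let $e$ be a nonzero solution of (12), and put $\eta=\dot e-Ae$. Then $\eta_1=-e_2$, so

$$(1-\gamma^2)e_2^2+\eta_2^2+\eta_3^2\le e_3^2.$$

Hence $e_3\ne0$ and $q=e_2/e_3$ is bounded. However,

$$\dot q=2+2k^2q^2+\frac{\eta_2-q\eta_3}{e_3}\ge2+2q^2-\sqrt{1+q^2}\ge1.$$

So no nonzero solution exists on $[0,\infty)$. For $\gamma\ge1$, the periodic function $e^*=(0,\cos2kt,-k\sin2kt)$ solves (12), with $\eta^*=(-\cos2kt,0,0)$.

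• *The classical conditions require $\gamma<1/\sqrt{1+k^2}$.* The conditions of Thau, Raghavan–Hedrick and Rajamani each give a constant matrix $P>0$ such that $2e^TP(Ae+\eta)<0$ whenever $e\neq0$, $Ce=0$ and $\|\eta\|\le\gamma\|e\|$.

I use the S-lemma [Pólik & Terlaky, 2007]: if a quadratic form $q_0$ is negative at all nonzero points where $q_1\ge0$, and the form $q_1$ is positive somewhere, then $q_0+\ell q_1$ is negative definite for some $\ell\ge0$. Here it gives

$$2e^TP(Ae+\eta)+\ell(\gamma^2\|e\|^2-\|\eta\|^2)<0$$

at all nonzero points of $\ker C\times\mathbf R^3$. Average this along $(e^*,\eta^*)$. The first term is the derivative of a periodic function, so $\gamma^2(1+k^2)<1$.

The admissible Lipschitz constant is therefore larger by a factor of at least $\sqrt{1+k^2}$, already for systems of order three.

### 3.6. Unknown inputs observers

In chaotic modulation, the plaintext $m$ is an input unknown to the receiver. I consider the additive case

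$$\dot x=f(x)+Dm+w,\qquad y=Cx+v,$$

with $f$ globally Lipschitz and $D$ of full column rank. The receiver uses only $y$ and $\hat x_0$. For some $K,\lambda>0$ and every $m$, it must achieve

$$|\hat x(t)-x(t)|\le Ke^{-\lambda t}|\hat x_0-x(0)|+K\sup_{[0,t]}(|w|+|v|). \tag{13}$$

If $\operatorname{rank}CD=\operatorname{rank}D$, the usual reduction applies. Choose output coordinates with $CD=[I\ \ 0]^T$. Let $x_1$ be the first block of $Cx$, and let $x_2$ be coordinates modulo the range of $D$. The nominal system becomes

$$\dot x_1=f_1(x_1,x_2)+m,\qquad\dot x_2=f_2(x_1,x_2),\qquad y_1=x_1,\qquad y_2=C_2x_2.$$

The *reduced master* is $\dot x_2=f_2(u,x_2)$, with output $C_2x_2$ and all inputs $u$ admissible.

**Theorem 5:** *A receiver satisfying (13) exists if and only if $\operatorname{rank}CD=\operatorname{rank}D$ and the reduced master is exponentially detectable. It can then be taken finite-dimensional.*

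For linear $f$, this is the criterion of Hautus [1983].

**Proof.** For sufficiency, put $\hat x_1=y_1$ and apply (6) to the reduced master with $u=y_1$. The true $x_2$ solves this master with a disturbance bounded by a constant times $|w|+|v|$. So (7) gives (13).

For necessity, argue as in Theorem 1(i). Any two nominal solutions, with any two messages, satisfy

$$|\Delta x(t)|\le Ke^{-\lambda t}|\Delta x(0)|+K\sup_{[0,t]}|C\Delta x|. \tag{14}$$

Suppose $CDm_0=0$. Take equal initial states and messages that differ by $m_0/\epsilon$ on $[0,\epsilon]$. On this interval $\Delta x(t)=(t/\epsilon)Dm_0+O(\epsilon)$, so (14) gives $|Dm_0|=O(\epsilon)$. Hence $m_0=0$, which is the rank condition.

Any smooth $u$ can be imposed as the common $x_1$ of two solutions by choosing their messages. On $[0,T]$, the function $C_2\Delta x_2$ then has Lipschitz constant at most $K_T|\Delta x_2(0)|$. For $0<\epsilon\le T$,

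$$\sup_{[0,T]}|C_2\Delta x_2|\le\epsilon K_T|\Delta x_2(0)|+\epsilon^{-1}\int_0^T|C_2\Delta x_2|\,ds.$$

Insert this in (14), and choose first $T$ large and then $\epsilon$ small. This gives (4) with $\theta=1/2$. Approximation in $L^1$ extends it to all inputs. ∎

Suppose the message is constant on a symbol interval $[t_0,t_1]$. The receiver computes

$$\hat m=\frac1{t_1-t_0}\Big(y_1(t_1)-y_1(t_0)-\int_{t_0}^{t_1}f_1(\hat x)\,ds\Big).$$

For a fixed symbol length, (13) bounds $|\hat m-m|$ by a constant times $e^{-\lambda t_0}|\hat x_0-x(0)|+\sup(|w|+|v|)$. With a finite alphabet and small enough noise, rounding therefore recovers every symbol after a finite transient.

## 4. Conclusion

I proved that a Lipschitz master has a robust exponential observer of finite dimension exactly when it is exponentially detectable. I then showed that the dimension may have to be exponential in $nL$, and that i-IOSS alone does not give a finite-dimensional observer. Finally, I derived exact conditions for Thau's class and for additive chaotic modulation.

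The observer (6) settles existence, and it will usually be much larger than a design adapted to a given circuit. The two negative results use known inputs and Lipschitz, rather than analytic, systems. All the results concern synchronization and decoding. They make no claim of secrecy, since an attacker who knows the master can build the same slave.
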